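# A short proof of the Rusek–Edfors formula for optimal channel shortening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rusek and Edfors determined the largest generalized mutual information of a memory-$K$ channel shortening receiver on a linear Gaussian channel. We prove their theorem directly from the definitions, using $\log t\le t-1$ for the upper bound and Bayes' rule for equality. The proof needs no matrix optimization, triangular factorization or band-extension theory. It also shows that the optimal receiver is unique, and that no nonlinear trellis metric of the same memory has a larger generalized mutual information.

## 1. The theorem

Let $H\in\mathbb C^{m\times n}$ be arbitrary, let $N_0>0$, and let
$$Y=HX+N,\qquad X\sim\mathcal{CN}(0,I_n),\quad N\sim\mathcal{CN}(0,N_0I_m),$$
with $X$ and $N$ independent. The letter $p$ denotes the true densities, and $\mathbb E$ is expectation under the true law. Logarithms are natural, and $^*$ is the conjugate transpose.

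Fix $0\le K\le n-1$. A *channel shortening (CS) metric of memory $K$* is a function
$$T(x,y)=\exp\bigl(2\operatorname{Re}(x^*Vy)-x^*Gx\bigr),$$
where $V\in\mathbb C^{n\times m}$ is arbitrary and $G$ is Hermitian with $G_{ij}=0$ for $|i-j|>K$. The matrix $G$ may be indefinite. In [1], $V$ and $G$ are called $H_{\rm r}$ and $G_{\rm r}$. The *generalized mutual information* of $T$ is
$$\operatorname{GMI}(T)=\mathbb E\log\frac{T(X,Y)}{Z(Y)},\qquad Z(y)=\int p(x)\,T(x,y)\,dx .$$
If $I+G$ is positive definite, then $Z$ is finite everywhere. Otherwise $Z\equiv\infty$ and $\operatorname{GMI}(T)=-\infty$.

For $A\subseteq\{1,\dots,n\}$, let $x_A$ be the corresponding subvector of $x$. Let $H_A$ consist of the columns of $H$ indexed by $A$, and let $\bar H_A$ consist of the other columns. Put
$$D_A=\log\det\bigl(I+\bar H_A^*\bar H_A/N_0\bigr).$$
An empty determinant equals $1$. We write $[a,b]=\{a,\dots,b\}$, which is empty if $b<a$. The *state* and the *window* at time $k$ are
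$$S_k=[\max(1,k-K),\,k-1],\qquad W_k=S_k\cup\{k\}.$$

**Theorem** (Rusek and Edfors [1, Theorem 2 and Corollary 3]). *The maximum of the GMI over CS metrics of memory $K$ is attained, and*
$$\max_T\operatorname{GMI}(T)=\sum_{k=1}^n I(X_k;Y\mid X_{S_k})
=D_\emptyset-\sum_{j=1}^{n-K}D_{[j,j+K]}+\sum_{j=2}^{n-K}D_{[j,j+K-1]}. \tag{1}$$

## 2. Previous proofs and what is new

The case $K=0$ of (1) is the sum-rate formula for the MMSE receiver of McKay, Collings and Tulino [2]. For general $K$, the proof in [1] builds on Rusek and Prlja [3] and on Kavčić and Moura [4]. It has five stages.

1. Evaluate the GMI as a trace-and-determinant function of $(V,G)$ [3].
2. Maximize over $V$ [3].
3. Maximize over banded $G$ through a triangular factorization of $I+G$.
4. Identify the result with the band extension [4] of the MMSE matrix, and use the completion theorem of [4] to remove a trace term.
5. Express the remaining determinant through principal minors of the MMSE matrix, and convert these into the quantities $D_A$.

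The mutual information form of (1) is then deduced as a corollary.

Hu and Rusek [5, Theorem 2] shorten stage 3 to a stationarity condition. They still use stages 1 and 2, and they cite [3, 4] for existence and uniqueness of the solution. I know of no simpler earlier route to the theorem.

**What is new is a proof that needs none of these five stages.** It obtains the mutual information form first, and the determinants appear only at the end, as Gaussian entropies. The key observation is that
$$\prod_{k=1}^n\frac{p(y\mid x_{W_k})}{p(y\mid x_{S_k})}$$
is already a CS metric, up to a factor depending only on $y$, and that it is optimal term by term.

The tools are classical.

- Reading a metric as an auxiliary backward channel is standard; see, for example, [6].
- Comparing a factorized distribution with the true conditionals, one factor at a time, is the idea of Chow and Liu [7].
- The relation between sparse inverse covariances, Markov laws and relative entropy is developed in [4, 8].
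- In MIMO detection, Goldberger and Leshem [9] use tree approximations of a Gaussian density. Studer [10] analyses the GMI of Chow–Liu tree metrics on coded bits.

No result of these papers is assumed below. Besides elementary probability, we use only the density and entropy of a Gaussian vector and the identity $\det(I+CC^*)=\det(I+C^*C)$.

## 3. The proof

**Step 1: upper bound.** Let $T$ be a CS metric with $Z$ finite. Then
$$q(x\mid y)=p(x)\,T(x,y)/Z(y)$$
is a Gaussian density in $x$, and $\operatorname{GMI}(T)=\mathbb E\log\bigl[q(X\mid Y)/p(X)\bigr]$.

Fix $k$. Since $G$ is banded, no term in the exponent of $q$ couples an index below $k-K$ with an index $\ge k$. So, for fixed $y$, the density $q$ is a function of $(x_1,\dots,x_{k-1})$ times a function of $(x_{S_k},x_k,\dots,x_n)$. The first factor cancels when we condition on $x_1,\dots,x_{k-1}$. Hence $q(x_k\mid x_1,\dots,x_{k-1},y)=q(x_k\mid x_{S_k},y)$, and
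$$q(x\mid y)=\prod_{k=1}^n q(x_k\mid x_{S_k},y).$$

Write $q_k=q(X_k\mid X_{S_k},Y)$ and $p_k=p(X_k\mid X_{S_k},Y)$. Their logarithms are quadratic polynomials in Gaussian variables, so they are integrable. Integrating over $X_k$ first gives $\mathbb E[q_k/p_k]=1$. Thus $\log t\le t-1$ gives $\mathbb E\log q_k\le\mathbb E\log p_k$, and
$$\operatorname{GMI}(T)=\sum_{k=1}^n\mathbb E\log\frac{q_k}{p(X_k)}
\;\le\;\sum_{k=1}^n\mathbb E\log\frac{p_k}{p(X_k)}
=\sum_{k=1}^n I(X_k;Y\mid X_{S_k}). \tag{2}$$
The last equality holds because $X_k$ is independent of $X_{S_k}$.

**Step 2: equality.** By Bayes' rule and the independence of the inputs,
$$q^\circ(x\mid y):=\prod_{k=1}^n p(x_k\mid x_{S_k},y)
=p(x)\prod_{k=1}^n\frac{p(y\mid x_{W_k})}{p(y\mid x_{S_k})}. \tag{3}$$
Given $X_A=x_A$, the output $Y$ has law $\mathcal{CN}(H_Ax_A,R_A)$, where $R_A=N_0I+\bar H_A\bar H_A^*$. Therefore
$$\log p(y\mid x_A)=2\operatorname{Re}\bigl(x_A^*H_A^*R_A^{-1}y\bigr)-x_A^*H_A^*R_A^{-1}H_Ax_A+(\text{a function of }y).$$

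If $A$ is $S_k$ or $W_k$, any two indices in $A$ differ by at most $K$. So $p(y\mid x_A)$ is a CS metric of memory $K$ times a function of $y$. Products and quotients of CS metrics of memory $K$ are again such metrics. Hence (3) reads
$$q^\circ(x\mid y)=c(y)\,p(x)\,T^\circ(x,y)$$
for a CS metric $T^\circ$ of memory $K$.

Integrating the definition of $q^\circ$ over $x_n,\dots,x_1$, in that order, gives $1$. So $T^\circ$ has the finite normalizer $Z=1/c$, and its density $q$ is $q^\circ$. Thus $T^\circ$ attains the bound (2).

**Step 3: evaluation.** The conditional law in Step 2 gives
$$h(Y\mid X_A)=\log\det(\pi eR_A)=m\log(\pi eN_0)+D_A .$$
Hence $I(X_k;Y\mid X_{S_k})=D_{S_k}-D_{W_k}$.

We have $S_1=\emptyset$, and $S_{k+1}=W_k$ for $k\le K$. So the first $K+1$ terms telescope to $D_\emptyset-D_{[1,K+1]}$. The remaining terms have $k=j+K$ with $2\le j\le n-K$, and equal $D_{[j,j+K-1]}-D_{[j,j+K]}$. Adding them gives (1). $\blacksquare$

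## 4. By-products

The proof of the theorem is complete, and nothing in this section is needed for it.

### 4.1 The optimal receiver

The structural results that [1] uses to prove the theorem (its Theorem 1 and Corollaries 1 and 2) can now be read off from (3).

Recall that $X$ given $Y=y$ has law $\mathcal{CN}(My,B)$, where
$$M=H^*(HH^*+N_0I)^{-1},\qquad B=I-MH.$$
Let $B_A$ be the principal submatrix of $B$ indexed by $A$. Let $J_A$ be the $n\times n$ matrix that equals $(B_A)^{-1}$ on $A\times A$ and is zero elsewhere, with $J_\emptyset=0$.

**Corollary 1.** *The maximizing pair $(V,G)$ is unique. It is $G=Q-I$, $V=QM$, where*
$$Q=\sum_{k=1}^n\bigl(J_{W_k}-J_{S_k}\bigr). \tag{4}$$
*Moreover, $(Q^{-1})_{ij}=B_{ij}$ for $|i-j|\le K$, and the maximum in (1) equals $\log\det Q$.*

*Proof.* Equality in $\log t\le t-1$ requires $t=1$. So equality in (2) forces $q_k=p_k$ almost surely for all $k$. The densities are positive and continuous, so $q=q^\circ$ everywhere. The density $q$ determines $T$, because $T(0,y)=1$, and $T$ determines $(V,G)$. This proves uniqueness.

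Writing $p(x_k\mid x_{S_k},y)=p(x_{W_k}\mid y)/p(x_{S_k}\mid y)$ in the definition of $q^\circ$ gives
$$q^\circ(x\mid y)\propto\exp\bigl(-(x-My)^*Q(x-My)\bigr).$$
Comparison with $p(x)T^\circ(x,y)$ gives $I+G=Q$ and $V=QM$. Since $q^\circ$ is a density, $Q$ is positive definite, and $q^\circ(\cdot\mid y)$ has covariance $Q^{-1}$.

The densities $q^\circ(\cdot\mid y)$ and $p(\cdot\mid y)$ have the same marginal on $W_1=\{1\}$. They also have the same conditional law of $x_k$ given $x_{S_k}$, and $S_k\subseteq W_{k-1}$. By induction they have the same marginal on every $W_k$. Hence $Q^{-1}$ and $B$ agree on the band.

Finally, $Q$ is banded, so $\operatorname{tr}(QB)=\operatorname{tr}(QQ^{-1})=n$. Therefore
$$\operatorname{GMI}(T^\circ)=\mathbb E\log\frac{q^\circ(X\mid Y)}{p(X)}=\log\det Q-\operatorname{tr}(QB)+n=\log\det Q.\qquad\blacksquare$$

Thus $Q^{-1}$ agrees with $B$ on the band and has a banded inverse. It is the $K$-band extension of $B$ in the sense of [4], so $T^\circ$ is the receiver of [1]. (The summation limits printed for the band extension in [1] count the interior windows twice. Formula (4) is the corrected form.)

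### 4.2 Arbitrary trellis metrics, inputs and channels

Let $X_1,\dots,X_n$ now be any independent inputs, discrete or continuous. Assume that $(X_1,\dots,X_n,Y)$ has a positive density with respect to a product of $\sigma$-finite measures, and that $I(X;Y)<\infty$. A *trellis metric of memory $K$* is a product
$$T(x,y)=\prod_{k=1}^n t_k(x_{W_k},y)$$
of arbitrary positive measurable functions, with $Z(y)<\infty$ for almost every $y$.

**Corollary 2.** *The maximum GMI over trellis metrics of memory $K$ is $\sum_k I(X_k;Y\mid X_{S_k})$.*

*Proof.* The factors $p(x_j)t_j$ with $j<k$ involve only $x_1,\dots,x_{k-1}$ and $y$. Those with $j\ge k$ involve only $x_{S_k},x_k,\dots,x_n$ and $y$. So $q$ factorizes as in Step 1, and
$$\operatorname{GMI}(T)=\sum_{k=1}^n I(X_k;Y\mid X_{S_k})-\sum_{k=1}^n\mathbb E\log\frac{p_k}{q_k}.$$
Each term of the first sum is finite, being at most $I(X;Y)$. Each term of the second is a conditional relative entropy, so it lies in $[0,\infty]$. The choice $t_k=p(x_k\mid x_{S_k},y)/p(x_k)$ has $Z\equiv1$ and makes the second sum vanish. $\blacksquare$

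On the Gaussian channel of Section 1, it follows that neither a nonlinear front end nor non-quadratic branch metrics of memory $K$ can raise the GMI above (1).
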